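\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\OPTord}{\mathit{OPT}_{\mathrm{ord}}}

\title{A Tight Bound for Online Square Packing with Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal asymptotic competitive ratio for packing squares online
into a strip of width~1 under the Tetris and gravity constraints: each square
has to reach its place from above, without collisions or upward moves, and has
to rest on the floor or on another square. Fekete, Kamphans, and Schweer gave a
$2.6154$-competitive algorithm and a lower bound of $\frac32$, and Rasmussen
recently improved the upper bound to $2.37332$. We show that the answer is~$2$.
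Our algorithm is deterministic, uses only vertical drops, and packs every
sequence of total area $A$ within height $2A+\frac14$. It keeps the gap beside a
wide square available for later squares, whose area pays for the space that is
lost underneath. The matching lower bound also holds for randomized algorithms.
\end{abstract}

\section{Introduction}

\subsection{Packing from Above}
When a container is loaded through its top, free space is useful only as long as
it can be reached. One wide object may seal off everything below it, and an
online algorithm does not know when such an object will come. It therefore has
to keep the surface of the packing fairly level at all times, or else make up
later for the space that it has lost.

For squares in a strip of unit width, the critical side lengths are those just
above $\frac12$. Such a square fills only about half of the horizontal band that
it spans. If the aim is density $\frac12$, it has almost no area to spare for an
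uneven surface below it. In this paper, we show that density $\frac12$ can be
guaranteed nevertheless, and that the resulting competitive ratio is best
possible.

\subsection{Problem Statement}
We use the model of Fekete, Kamphans, and Schweer~\cite{fks}. Squares with side
lengths $a_1,\ldots,a_n\in(0,1]$ are to be packed, axis-parallel and with
disjoint interiors, into the strip $S=[0,1]\times[0,\infty)$. Each square must be
placed for good before the next one is revealed. A packing is \emph{feasible} if
every placement obeys the following two rules.

\emph{Tetris constraint:} The square starts above all earlier squares and travels
continuously to its position, staying inside $S$ and overlapping none of them.

\emph{Gravity constraint:} The square never moves upwards. In its final position,
its bottom side shares a segment of positive length with the bottom of $S$ or
with the top side of an earlier square.

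The goal is to minimize the height of the packing. Let $A=\sum_i a_i^2$, and let
$\OPT$ be the smallest height of an offline packing of the same squares. As
in~\cite{ras}, the offline packing may place them in any order. Clearly,
$A\le\OPT$. An algorithm is \emph{(asymptotically) $r$-competitive} if its height
(its expected height, if it is randomized) is at most $r\cdot\OPT+O(1)$ on every
input. We also consider the smallest height $\OPTord\ge\OPT$ of a feasible
packing that places the squares in their order of arrival.

\subsection{Related Work}

\paragraph{Online Strip Packing}
If items may be put into any free position, the problem is closely related to
online bin packing. Han \emph{et al.}~\cite{hiyz} obtain the asymptotic ratio
$1.58889$ for arbitrary rectangles, and van Vliet's lower bound of $1.5401$ for
bin packing~\cite{vv} applies to strips as well.

\paragraph{The Tetris Constraint}
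Azar and Epstein~\cite{ae} require a collision-free path, but allow items to stay
in place without support. They give a $4$-competitive algorithm for rectangles
that may be rotated, and hence for squares. For rectangles that may not be
rotated, they rule out a constant ratio.

\paragraph{The Tetris and Gravity Constraints}
Fekete \emph{et al.}~\cite{fks} prove that \emph{BottomLeft} is
$3.5$-competitive for squares. Their \emph{SlotAlgorithm} halves the strip
repeatedly and drops each square into a lowest slot of the appropriate width; it
is $\frac{34}{13}$-competitive. They also give a lower bound for deterministic
algorithms, which is $\frac54$ in the preprint and $\frac32$ in the journal
version.

The best previous upper bound is due to Rasmussen~\cite{ras}, who achieves
$2.37332$ by splitting each slot into two parts of unequal width. A square that
fits into neither part is then big enough to pay for the uneven surface below it.
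Both papers show that their own slot algorithm cannot beat the ratio~$2$. For the
problem itself, they leave the optimal ratio between $\frac32$ and $2.37332$.

\subsection{Our Results}
We present the strategy \emph{PocketAlgorithm} (Section~\ref{sec:pocket}), which
produces a feasible packing of height at most
\[
2A+\tfrac14 .
\]
Thus, it is $2$-competitive with respect to both $\OPT$ and $\OPTord$. In
Section~\ref{sec:lower}, we show that no algorithm has a ratio below~$2$ with
respect to $\OPT$, which closes the gap. With respect to $\OPTord$, we obtain a
lower bound of $\frac{217}{141}>1.539$ by adapting a classical bin packing
instance; we do not determine the optimal ratio for that benchmark.

Repeated halving of the strip is taken from~\cite{fks}. From~\cite{ras} we take
the framework of the analysis: planned positions that dominate the real ones,
phases that end with a wide square, and an induction that balances two subslots
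and allows an error proportional to the squared width. There are two new
ingredients. The gap beside a wide square becomes a slot of its own, with a width
and a depth that depend on the input. In addition, the induction saves part of
the area of the first square in every slot, and this saving pays for the part of
the gap that remains unused.

\section{The Strategy \emph{PocketAlgorithm}}\label{sec:pocket}

It is convenient to let squares hover at first. We say that two squares
\emph{conflict} if their projections onto the $x$-axis share more than one point.
A \emph{plan} assigns a position in $S$ to each square so that its bottom side is
at least as high as the top side of every earlier square that conflicts with it.
Our algorithm computes a plan online, and it drops each square vertically at the
planned $x$-coordinate. We will see in Lemma~\ref{lem:drop} that dropping does not
increase the height. All other statements about positions and heights in the
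algorithm and its analysis refer to the plan.

\subsection{The Algorithm}

A \emph{slot} is the region between two vertical \emph{walls} and above a
horizontal \emph{floor}. Its \emph{height} is the distance from the floor to the
highest point of a square assigned to it, or $0$ if it is empty. The algorithm is
recursive: it works in a slot of any width $w$ and accepts squares of side length
at most $w$. The outermost slot is $S$. We describe the rules after scaling the
slot to width~$1$ and putting its floor at height~$0$.

A square is \emph{large} if its side length exceeds $\frac12$, and \emph{small}
otherwise. The algorithm maintains the following objects; see
Fig.~\ref{fig:state}.
\begin{itemize}
\item The \emph{level} $T$ is the height of the top side of the latest large
square. Initially, $T=0$.
\item The two \emph{lanes} are slots of width $\frac12$, side by side, with their
floors at height $T$. We denote their heights by $h^+\ge h^-$ and put $H=T+h^+$.
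\item The \emph{pocket} is a slot of width $g\in[0,\frac12)$ along one of the two
walls. Its floor is at height $T-d$, where $d\le\frac34$ is its \emph{depth}. Its
height $h_P$ never exceeds $d$. There is no pocket until the first large square
has arrived.
\end{itemize}
The lanes and the pocket each run their own copy of the algorithm. The pocket
lies below one of the lanes, and we call it \emph{open} as long as that lane is
empty.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4.2,font=\small]
\fill[gray!20] (0,0)--(1,0)--(1,0.28)--(0.56,0.28)--(0.56,0.4)--(0,0.4)--cycle;
\node at (0.5,0.14) {earlier squares};
\filldraw[fill=gray!50] (0,0.4) rectangle (0.56,0.96);
\node at (0.28,0.68) {large};
\draw[dashed] (0.56,0.4)--(0.56,0.28)--(1,0.28);
\draw[dashed] (0.56,0.96)--(1,0.96);
\draw[dashed] (0.5,0.96)--(0.5,1.25);
\node at (0.78,0.68) {pocket};
\node at (0.25,1.11) {lane};
\node at (0.75,1.11) {lane};
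\draw[<->] (0.56,0.46)--(1,0.46) node[midway,below] {$g$};
\draw[<->] (1.06,0.28)--(1.06,0.96) node[midway,right] {$d$};
\node[left] at (0,0.96) {$T$};
\draw[thick] (0,1.25)--(0,0)--(1,0)--(1,1.25);
\end{tikzpicture}
\caption{A slot just after a large square has been placed. The first small square
that the pocket rejects goes to the left lane. The second one goes to the right
lane and closes the pocket.}
\label{fig:state}
\end{figure}

\paragraph{Small Squares}
A small square of side length $a$ is passed to the pocket if the pocket is open,
$a\le g$, and $h_P\le d$ would still hold after the pocket's algorithm has placed
the square. Otherwise, it is passed to the lane of smaller height. A tie is
broken in favor of the lane that is \emph{not} above the pocket, or in favor of
the left lane if there is no pocket.

\paragraph{Large Squares}
A large square of side length $b$ is placed against a wall, with its bottom side
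at height $H$. The new level is $T'=H+b$. The lanes and the pocket are replaced by
new, empty ones, and the new pocket lies along the opposite wall. The choice of
the wall, the new width $g'$, and the new depth $d'$ are as follows.
\begin{itemize}
\item[(L1)] If some lane is nonempty, or if there is no pocket yet, the square
goes to the side of the higher lane (to the left in case of a tie), and
\[
g'=1-b,\qquad d'=\min\{\tfrac34,\;b+h^+-h^-\}.
\]
\item[(L2)] If both lanes are empty and there is a pocket, the square goes to the
same side as the previous large square, and
\[
g'=\min\{g,\,1-b\},\qquad d'=\min\{\tfrac34,\;b+d-h_P\}.
\]
\end{itemize}

A square is only ever offered to a slot that is wide enough for it, and the width
is at least halved in each recursive call. Hence, the recursion terminates. For
the same reason, we may argue by \emph{induction on the width}: given a finite
input with smallest side length $\alpha$, we prove a statement for all slots of
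width less than $2^k\alpha$, for $k=0,1,2,\ldots$ For $k=0$, these slots receive
no squares.

\subsection{Feasibility of the Packing}

\begin{lemma}\label{lem:plan}
In every slot, the PocketAlgorithm produces a plan, and its height is $H$.
Placing a square of side length $a$ increases this height by at most $a$.
\end{lemma}

\begin{proof}
We use induction on the width. Call a square of the slot \emph{old} if it belongs
neither to the current lanes nor to the current pocket. We first check that the
following property is maintained:
\begin{quote}
Every old square has its top side at height at most $T$. If its $x$-range
overlaps that of the pocket in more than one point, then its top side is at height
at most $T-d$.
\end{quote}
Squares in the pocket do not reach above $T$, because $h_P\le d$. So, as long as
the property holds, the height of the slot is $H$.

The property can only be affected by a large square, and its first part is
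clearly preserved. For the second part, note that $g'\le1-b$, so the new pocket
avoids the new square. In case (L1), the $x$-range of the new pocket lies within
that of the lower lane, where no earlier square reaches above $T+h^-\le T'-d'$. In
case (L2), it lies within that of the previous pocket, where no earlier square
reaches above $T-d+h_P\le T'-d'$. These inequalities also show that the floor of
the pocket is never below the floor of the slot.

Now consider a new square. If it is large, it lies above all earlier squares. If
it goes to a lane, then every conflicting earlier square either belongs to the
same lane, where the induction hypothesis applies, or does not reach above $T$. If
it goes to the pocket, then the lane above the pocket is empty. Hence, every
conflicting earlier square either belongs to the pocket, where the induction
hypothesis applies, or does not reach above $T-d$. Thus, we obtain a plan.

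Finally, a large square increases $H$ by its side length, a square in the pocket
does not change $H$, and a square in a lane increases $H$ by at most its side
length, by induction.
\end{proof}

The next observation corresponds to Lemma~1 of~\cite{ras}.

\begin{lemma}\label{lem:drop}
If the squares of a plan are dropped vertically, in order and at their planned
$x$-coordinates, then the resulting packing is feasible and no higher than the
plan.
\end{lemma}

\begin{proof}
Each square stops on the highest top side of an earlier square that conflicts
with it, or on the bottom of $S$ if there is none. This satisfies both
constraints. By induction, no earlier square lies above its planned position.
Therefore, the new square falls at least as far as its own planned position.
\end{proof}

\subsection{Analysis}

We prove a bound that is slightly stronger than announced. The additional term
for the first square is needed in the induction.

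\begin{theorem}\label{thm:main}
Suppose that the PocketAlgorithm packs a nonempty sequence of squares of total
area $A$ into a slot of width $w$, and let $a_1$ be the side length of the first
square. Then the height $h$ of the slot satisfies
\[
w\,h\;\le\;2A-\frac{a_1^2}{2}+\frac{w^2}{4}.
\]
\end{theorem}

\begin{proof}
We use induction on the width. The statement is invariant under scaling, so we
assume that $w=1$ and that the theorem holds for all lanes and pockets of the
slot.

We cut the sequence into \emph{phases} after every large square. Thus, a phase
consists of zero or more small squares, followed by a large \emph{closing square};
only the last phase, which may be empty, has no closing square. For a given
phase, let
\[
\Phi=2\cdot(\text{area of all squares of earlier phases})-\frac{a_1^2}{2}.
\]
Unless stated otherwise, $T,g,d,h_P,h^+,h^-$, and $H$ refer to the moment when all
small squares of the phase have been placed, but the closing square has not. Let
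$W_P$ and $W_L$ be twice the area of the squares in the pocket and in the two
lanes, respectively, at that moment, with $W_P=0$ in the first phase. Put
\[
\Psi=\Phi+W_P+W_L.
\]
We have to show that $H\le\Psi+\frac14$ holds in the last phase.

In every phase but the first, there is a pocket, and the induction hypothesis
gives
\begin{equation}\label{eq:pocket}
W_P\ge g\,h_P-\frac{g^2}{4}.
\end{equation}
(For an empty pocket, this is trivial.) We will show that each of these phases
also satisfies the invariant
\begin{equation}\label{eq:inv}
T-\Phi\;\le\;gd-\frac{1-g}{4}\;=\;g-\frac14-g\Bigl(\frac34-d\Bigr).
\end{equation}
In words, the earlier phases pay for the entire area below the level $T$, except
for the pocket, and they leave a reserve of $\frac{1-g}{4}$.

We call a phase \emph{proper} if it sends at least one square to the lanes. In a
proper phase, let $u$ and $v$ be the side lengths of the first two squares sent to
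the lanes, with $v=u$ if there is only one, and let
\[
e=\frac{u^2+v^2}{2}.
\]
The proof consists of three claims. The first says that the lanes save the amount
$e$, and the second says that this amount covers what is still owed for the
pocket.

\medskip\noindent\textbf{Claim A:} In a proper phase,
\[
\frac{h^++h^-}{2}\le W_L+\frac18-e
\qquad\text{and}\qquad
h^+\le W_L+\frac14-e.
\]

\noindent\textbf{Claim B:} If a proper phase is the first phase or satisfies
\eqref{eq:inv}, then $T\le\Phi+W_P+e$.

\medskip\noindent\textbf{Claim C:} Every phase other than the first satisfies
\eqref{eq:inv}.

\medskip\noindent
We repeatedly use the following inequalities, which hold for all real $x$:
\begin{equation}\label{eq:tangent}
x-\frac14\le x^2
\qquad\text{and}\qquad
\frac x2-\frac1{16}\le x^2.
\end{equation}

\noindent\textbf{Proof of Claim A:}
If only one square is sent to the lanes, then $h^+=u$, $h^-=0$, and $W_L-e=u^2$.
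Both bounds follow from \eqref{eq:tangent}.

Otherwise, the first two squares go to different lanes, so they are the first
squares of their respective lanes. We apply the induction hypothesis to both
lanes, each of width $\frac12$, and add the results:
\[
\frac{h^+}{2}+\frac{h^-}{2}\le W_L-\frac{u^2}{2}-\frac{v^2}{2}+2\cdot\frac1{16}.
\]
This is the first bound. The same argument applies, with the current heights and
areas, at any moment when both lanes are nonempty.

For the second bound, consider the last square sent to a lane of final height
$h^+$, and let $x$ be its side length. If it is the only square in that lane, then
$x\in\{u,v\}$ and $W_L-e\ge\frac32(u^2+v^2)\ge x^2$. Hence,
$h^+=x\le W_L-e+\frac14$ by \eqref{eq:tangent}. If it is not the only one, then
both lanes were nonempty when it arrived. It went to the lower lane, whose height
was at most the average of the two heights, and therefore at most
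$(W_L-2x^2)+\frac18-e$. By Lemma~\ref{lem:plan} and \eqref{eq:tangent},
\[
h^+\le W_L+\frac18-e+(x-2x^2)\le W_L+\frac14-e.
\]

\noindent\textbf{Proof of Claim B:}
In the first phase, we have $T=W_P=0$, $u=a_1$, and $\Phi=-u^2/2$, so the claim
holds.

In a later phase, the first square sent to the lanes goes to the lane that is not
above the pocket. Hence, the pocket is still open when the second such square
arrives, if there is one. So for each $x\in\{u,v\}$, the open pocket has rejected
a square of side length $x$. There are two possible reasons.

If the square was too wide, that is, $x>g$, then \eqref{eq:inv} and $d\le\frac34$
give
\[
T-\Phi-W_P\le g-\frac14\le x-\frac14\le x^2.
\]
Otherwise, the square would have raised the height of the pocket above $d$. By
Lemma~\ref{lem:plan}, that height already exceeded $d-x$, and it does not decrease
during the phase. Thus, $W_P\ge g(d-x)-g^2/4$ by \eqref{eq:pocket}. With
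\eqref{eq:inv} and $g<\frac12$, we get
\[
T-\Phi-W_P\le gx+\frac{g^2}{4}-\frac{1-g}{4}\le\frac x2-\frac1{16}\le x^2.
\]
Averaging over $x=u$ and $x=v$ proves the claim.

\medskip\noindent\textbf{Proof of Claim C:}
We proceed phase by phase. Consider a phase that is the first one or satisfies
\eqref{eq:inv}, and that has a closing square of side length $b>\frac12$. Primed
symbols refer to the next phase, so $T'=H+b$ and $\Phi'=\Psi+2b^2$. Since
$2b^2\ge2b-\frac12$, we have
\begin{equation}\label{eq:step}
T'-\Phi'\le H-\Psi-\Bigl(b-\frac12\Bigr).
\end{equation}

\emph{Case 1: The phase is proper.} Rule (L1) applies, and
$b-\frac12=\frac12-g'$. By \eqref{eq:step}, it suffices to show that
\begin{equation}\label{eq:goal}
H-\Psi\le\frac14-g'\Bigl(\frac34-d'\Bigr).
\end{equation}
Adding Claim~B to the two bounds of Claim~A yields
\begin{equation}\label{eq:two}
H-\Psi\le\frac18+\frac{h^+-h^-}{2}
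\qquad\text{and}\qquad
H-\Psi\le\frac14.
\end{equation}
If $d'=\frac34$, the second bound is \eqref{eq:goal}. If $d'<\frac34$, then
$h^+-h^-=d'-b\le d'-\frac12$, and the first bound gives
\[
H-\Psi\le\frac{d'}{2}-\frac18=\frac14-\frac12\Bigl(\frac34-d'\Bigr).
\]
This implies \eqref{eq:goal}, because $g'<\frac12$.

\smallskip
\emph{Case 2: The phase is the first one and is not proper.} Then the closing
square is the first square of the sequence. Hence, $T'-\Phi'=b-\frac32b^2$,
$g'=1-b$, and $d'=\min\{\frac34,b\}$. It follows that
\[
g'd'-\frac{1-g'}{4}-(T'-\Phi')=
\begin{cases}
\frac b2\bigl(b-\frac12\bigr) & \text{if } b\le\frac34,\\[4pt]
\frac32\bigl(b-\frac23\bigr)^2+\frac1{12} & \text{if } b>\frac34,
\end{cases}
\]
and both expressions are positive.

\smallskip
\emph{Case 3: The phase is neither the first one nor proper.} Rule (L2) applies,
and we have $H=T$ and $\Psi=\Phi+W_P$. From $g<\frac12<b$ we get
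\begin{equation}\label{eq:width}
g'=\min\{g,1-b\}\ge g-\Bigl(b-\frac12\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:depth}
g'\Bigl(\frac34-d'\Bigr)\le g\Bigl(\frac34-d\Bigr)+W_P.
\end{equation}
Indeed, the left side is zero if $d'=\frac34$. Otherwise, $d'=b+d-h_P$, and since
$g'\le g$, the left side is at most $g(\frac34-d)+g(h_P-b)$. Here
$g(h_P-b)\le W_P$ by \eqref{eq:pocket}, because $b>g/4$. Now we apply
\eqref{eq:step} and \eqref{eq:inv}, and then \eqref{eq:width} and
\eqref{eq:depth}:
\[
T'-\Phi'\le g-\frac14-g\Bigl(\frac34-d\Bigr)-W_P-\Bigl(b-\frac12\Bigr)
\le g'-\frac14-g'\Bigl(\frac34-d'\Bigr).
\]
This completes the proof of Claim~C.

\medskip
It remains to look at the last phase. If it is proper, Claims A, B, and~C give
$H=T+h^+\le\Psi+\frac14$. If it is not proper, then it is not the first phase,
because the sequence is nonempty. In this case, Claim~C gives
$H=T\le\Phi+g-\frac14\le\Psi+\frac14$. In the last phase, $H=h$ and
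$\Psi=2A-a_1^2/2$, so the theorem follows.
\end{proof}

Applying Theorem~\ref{thm:main} to $S$ and using Lemmas~\ref{lem:plan}
and~\ref{lem:drop}, we obtain:

\begin{corollary}\label{cor:upper}
The PocketAlgorithm produces a feasible packing of height at most
$2A+\frac14\le2\cdot\OPT+\frac14$. In particular, it is $2$-competitive.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

Squares of side length slightly above $\frac12$ show that the factor~$2$ in front
of the area cannot be reduced. However, they are just as bad for the optimum. To
obtain a lower bound on the competitive ratio, we interleave them with slightly
smaller squares, so that neighbors in the sequence never fit side by side, while
almost every square has a partner elsewhere. Squares that cannot pass each other
are also used in the lower bound of~\cite{fks}, and an alternating construction
for rectangles appears in~\cite{ras}.

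\begin{lemma}\label{lem:pass}
Let $i<j$ and $a_i+a_j>1$. In every feasible packing that follows the order of
arrival, the bottom side of square $j$ is at least as high as the top side of
square $i$.
\end{lemma}

\begin{proof}
Square $j$ starts above square $i$ and moves continuously. If its bottom side
ended up below the top side of square $i$, then at some moment a horizontal line
would meet the interiors of both squares. As they do not overlap, this requires
$a_i+a_j\le1$.
\end{proof}

\begin{theorem}\label{thm:lower}
No deterministic or randomized algorithm for online square packing with the Tetris
and gravity constraints is $r$-competitive for any $r<2$. Hence, the optimal
asymptotic competitive ratio is exactly~$2$.
\end{theorem}

\begin{proof}
For $m\ge2$, let $\delta=1/m^2$ and
\[
b_i=\tfrac12+i\delta,\qquad s_i=\tfrac12-(i-1)\delta\qquad(i=1,\ldots,m).
\]
We present squares with side lengths $b_1,s_1,b_2,s_2,\ldots,b_m,s_m$, in this
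order. We have $b_i+s_i=1+\delta$ and $s_i+b_{i+1}=1+2\delta$. By
Lemma~\ref{lem:pass}, each square ends up above its predecessor, whatever the
algorithm does. So the height is at least $\sum_i(b_i+s_i)>m$.

On the other hand, $b_i+s_{i+1}=1$ for $i<m$. We put each of these $m-1$ pairs
into a row and use two more rows for $s_1$ and $b_m$. This gives
\[
\OPT\le(m+1)\Bigl(\frac12+\frac1m\Bigr)\le\frac m2+2.
\]
Listed from bottom to top, the rows form a plan. By Lemma~\ref{lem:drop}, the
bound therefore holds even if the offline packing has to obey both constraints in
the order that it chooses. Letting $m\to\infty$ proves the lower bound, and
Corollary~\ref{cor:upper} matches it.
\end{proof}

This proof relies on the freedom of the optimum to reorder the squares. For
$\OPTord$, we use the first four item sizes of the bin packing instance studied by
van Vliet~\cite{vv}, together with a weighting argument of the kind used
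in~\cite{bbg}. All we add is the observation that the offline packings can be
built from columns, which makes them feasible in the order of arrival.

\begin{theorem}\label{thm:ordered}
If an online algorithm has (expected) height at most $r\cdot\OPTord+O(1)$ on every
input, then $r\ge\frac{217}{141}$.
\end{theorem}

\begin{proof}
Let $\delta=10^{-6}$ and
\[
(c_1,\ldots,c_4)=\bigl(\tfrac1{43}+\delta,\ \tfrac17+\delta,\ \tfrac13+\delta,\
\tfrac12+\delta\bigr),\qquad (k_1,\ldots,k_4)=(42,6,2,1).
\]
The input has four batches, where batch $j$ consists of $\lceil N/c_j\rceil$
squares of side length $c_j$. Since $k_j(c_1+\cdots+c_j)\le1$, we can pack the
first $j$ batches by dropping each of them into $k_j$ columns of its own. This
prefix therefore has $\OPTord\le N/k_j+O(1)$. As the input might end there, the
height $Y_j$ of the algorithm after batch $j$ is at most $rN/k_j+O(1)$, in
expectation if the algorithm is randomized. Let $Y_0=0$.

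We give the squares of the four batches the weights $1$, $6$, $12$, and $12$,
respectively. A horizontal line strictly between the heights $Y_{j-1}$ and $Y_j$
crosses only squares of batches $j,\ldots,4$, and their side lengths sum to at
most~$1$. Their total weight is at most $42$, $36$, $24$, and $12$ for
$j=1,2,3,4$, respectively. Indeed, for $j=1$, each weight is an integer less than
$43$ times the side length. For $j=2$, each weight is a multiple of $6$ and less
than $42$ times the side length. For $j=3$, the line crosses at most two squares,
and for $j=4$ at most one. Integrating over all horizontal lines gives
\[
31N\le42Y_1+36(Y_2-Y_1)+24(Y_3-Y_2)+12(Y_4-Y_3)=6Y_1+12(Y_2+Y_3+Y_4).
\]
The (expected) value of the right side is at most $\frac{141}{7}\,rN+O(1)$. The
claim follows as $N\to\infty$.
\end{proof}

\section{Conclusion}

We have shown that the optimal asymptotic competitive ratio for online square
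packing with the Tetris and gravity constraints is~$2$. The PocketAlgorithm attains
it deterministically and with vertical drops alone, so neither randomization nor
sideways motion improves the ratio. Because Lemma~\ref{lem:pass} does not use
gravity, $2$ is also the optimal ratio for squares under the Tetris constraint
alone.

Two questions remain open. The first concerns the additive term: the smallest $c$
for which height $2A+c$ can be guaranteed is at most $\frac14$, and a single
square of side length $\frac14$ shows that it is at least $\frac18$. The second
concerns an optimum that is bound to the order of arrival. Here the best ratio
lies between $\frac{217}{141}$ and~$2$. An upper bound below~$2$ would need an
estimate of $\OPTord$ that goes beyond the total area, such as the one that
Lemma~\ref{lem:pass} provides.

\end{document}
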